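# Exact additivity and realization theorems for ordinal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordinal length of a Noetherian module is semi-additive, and over a commutative ring it is computed by the fundamental cycle. We replace semi-additivity by an exact formula for all subquotients of a finite chain, valid over every ring, and we prove a converse. In particular, for any finitely generated module $M$ over a commutative Noetherian ring, we list all arrays of lengths, and all arrays of fundamental cycles, that occur for the subquotients of a finite chain in $M$. We characterize the noncommutative modules for which the classification of lengths persists, and those for which the cohomological formula for length persists. Both classes contain all finitely generated modules over fully bounded Noetherian rings. As applications, we answer two questions of Schoutens and sharpen the Lascar inequalities.

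## 1. Introduction

The *length* of a Noetherian left module is the ordinal
$$\operatorname{len}M=\sup\{\operatorname{len}(M/N)+1: 0\ne N\subseteq M\}.$$
Write $c_\gamma(\alpha)$ for the coefficient of $\omega^\gamma$ in the Cantor normal form of $\alpha$, and put $c_\gamma(M)=c_\gamma(\operatorname{len}M)$. The natural sum $\oplus$ adds coefficients, and $\alpha\preceq\beta$ means that $c_\gamma(\alpha)\le c_\gamma(\beta)$ for all $\gamma$. The degree of $\operatorname{len}M$ is the Krull dimension $\dim M$ [G], with $\dim 0=-1$. A module is *critical* if its length is a power of $\omega$.

### Known results

Following work of Bass [Ba], Gulliksen [G] proved *semi-additivity* over any ring: if $0\to N\to M\to Q\to0$ is exact, then
$$\operatorname{len}Q+\operatorname{len}N\le\operatorname{len}M\le\operatorname{len}Q\oplus\operatorname{len}N, \tag{1}$$
with equality on the right if the sequence splits. Brookfield [Br] developed the theory for modular lattices and related it to critical series. It is also known that $\operatorname{len}N\preceq\operatorname{len}M$; see [Br, S1].

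Over a commutative Noetherian ring $R$, let $o_{\mathfrak p}(M)$ be the length of $H^0_{\mathfrak pR_{\mathfrak p}}(M_{\mathfrak p})$. The *fundamental cycle* of $M$ is $\operatorname{cyc}M=\sum o_{\mathfrak p}(M)[\mathfrak p]$. The main results of Schoutens [S1] are (1) and the formula
$$\operatorname{len}M=\bigoplus_{\mathfrak p}\omega^{\dim R/\mathfrak p}\,o_{\mathfrak p}(M) \tag{2}$$
for finite-dimensional $R$. Cornulier [C] proved (2) in arbitrary ordinal dimension. In his setting, Schoutens also shows that the left inequality in (1) holds for $\preceq$, and that every $\nu\preceq\operatorname{len}M$ is the length of a submodule.

### New results

Let $\Pi$ be a partially ordered class of *labels*. We use two choices:

* the ordinals, identifying the formal sum $\sum n_\gamma[\gamma]$ with $\bigoplus\omega^\gamma n_\gamma$;
* $\operatorname{Spec}R$, where $\mathfrak q<\mathfrak p$ means $\mathfrak q\supsetneq\mathfrak p$.

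A *barcode on $k$ layers* is a finite multiset $\mathcal B$ of *bars* $(p;s,t)$, with $p\in\Pi$ and $0\le s<t\le k$. Such a bar *lies in layer $t$*. It is *free* if $s=0$, and is *absorbed by layer $s$* otherwise. For $0\le i\le j\le k$ put
$$\mathcal B(i,j)=\sum_{(p;s,t)\in\mathcal B,\ \ s\le i<t\le j}[p].$$
Call $\mathcal B$ *admissible* if, for each bar $(p;s,t)$ with $s\geq1$, some bar lying in layer $s$ has a label greater than $p$.

**Theorem A (exact additivity).** For every chain $M_0\subseteq\dots\subseteq M_k$ of Noetherian modules over any ring, there is a unique barcode with ordinal labels such that
$$\operatorname{len}(M_j/M_i)=\mathcal B(i,j)\qquad(0\le i\le j\le k).$$
This barcode is admissible.

For example, the barcode of $0\subset2\mathbb Z\subset\mathbb Z$ is $\{(1;0,1),(0;1,2)\}$.

The next two theorems show that there are no further constraints, even inside a prescribed module.

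**Theorem B (classification of cycles).** Let $M$ be a finitely generated module over a commutative Noetherian ring $R$. The arrays $(\operatorname{cyc}(M_j/M_i))_{i\le j}$ of chains $0=M_0\subseteq\dots\subseteq M_k\subseteq M$ are exactly the arrays $(\mathcal B(i,j))_{i\le j}$, where $\mathcal B$ is an admissible barcode with labels in $\operatorname{Spec}R$ and $\mathcal B(0,k)\preceq\operatorname{cyc}M$.

The case $k=1$ answers a question in [S2, §4].

Call a Noetherian module *dimension-stable* if each of its subquotients has the same dimension as every essential submodule of that subquotient.

**Theorem C (classification of lengths).** For a Noetherian module $M$ over any ring, the following are equivalent.

1. $M$ is dimension-stable.
2. For every subquotient $X$ of $M$, each exponent of $\operatorname{len}X$ is the dimension of a critical submodule of $X$.
3. For every subquotient $X$ of $M$, the barcodes of chains $0=X_0\subseteq\dots\subseteq X_k\subseteq X$ are exactly the admissible barcodes with $\mathcal B(0,k)\preceq\operatorname{len}X$.

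We next extend (2) itself. Over any ring, let $\mathcal E$ be the set of isomorphism classes of injective hulls $E=E(C)$ of critical Noetherian modules, and put $\dim E=\dim C$. Define
$$\rho_E(N)=\operatorname{length}_{\operatorname{End}E}\operatorname{Hom}(N,E),\qquad o_E(X)=\max\{\rho_E(N):N\subseteq X,\ \rho_E(N)<\infty\}.$$
For a commutative Noetherian ring and $E=E(R/\mathfrak p)$, Matlis duality gives $\rho_E(N)=\operatorname{length}N_{\mathfrak p}$, so $o_E=o_{\mathfrak p}$.

**Theorem D (the local formula over any ring).** Every Noetherian module $X$ satisfies $c_\gamma(X)\le\sum_{\dim E=\gamma}o_E(X)$. For a Noetherian module $M$, the following are equivalent.

1. Every subquotient $X$ of $M$ satisfies $\operatorname{len}X=\bigoplus_{E\in\mathcal E}\omega^{\dim E}\,o_E(X)$.
2. If $C$ is a critical subquotient of $M$ and $E\in\mathcal E$ has $\operatorname{Hom}(C,E)\neq0$, then $\operatorname{Hom}(C',E)\ne0$ for all $0\ne C'\subseteq C$.

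**Corollary E.** The conditions of Theorems C and D hold for all finitely generated modules over a left and right fully bounded Noetherian (FBN) ring. This includes all commutative Noetherian rings and all two-sided Noetherian PI rings.

For short exact sequences we obtain the optimal form of (1) over each individual ring.

**Corollary F.** Suppose a ring has a Noetherian module of length $\mu$. Then it has an exact sequence $0\to N\to M\to Q\to0$ of Noetherian modules of lengths $\nu,\mu,\theta$ if and only if
$$\theta+\nu\preceq\mu\preceq\theta\oplus\nu .$$

Over a commutative ring, Theorem A also follows quickly from (2). The main new point there is the converse, given by Theorems B and C.

Section 6 answers a question from [S1] on the canonical topology, and extends Theorem A to the SU-rank of model theory. Section 7 gives examples showing the limits of the results.

## 2. Preliminaries

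We use (1) and the following standard facts [G, Br]. All modules here are Noetherian.

**(F1)** Every ordinal $\le\operatorname{len}M$ is the length of a quotient of $M$. This holds for any foundation rank.

**(F2)** If $N\subseteq M$ and $\dim N\le\gamma$, then $c_\gamma(M)=c_\gamma(N)+c_\gamma(M/N)$. Indeed, the two bounds in (1) have the same terms of degree $\ge\gamma$.

**(F3)** A nonzero submodule of a critical module is critical of the same dimension, by (1) and (F2). Hence critical modules are uniform, and $\dim E$ above is well defined.

**(F4)** If $\operatorname{len}M=\omega^{\gamma_n}+\dots+\omega^{\gamma_1}$ with $\gamma_1\le\dots\le\gamma_n$, then $M$ has a *critical series* $0=M_0\subset\dots\subset M_n=M$, with $\operatorname{len}(M_i/M_{i-1})=\omega^{\gamma_i}$. To see this, choose $M_1$ with $\operatorname{len}(M/M_1)=\omega^{\gamma_n}+\dots+\omega^{\gamma_2}$, apply (1), and continue in $M/M_1$.

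We write $\alpha^{>\gamma}$, $\alpha^{\le\gamma}$, and so on, for the corresponding parts of the Cantor normal form.

## 3. Exact additivity

We work axiomatically, so that the argument also applies in Section 6. Consider a join-semilattice with an ordinal $\ell(x,y)$ for each pair $x\le y$, satisfying the following.

* **(L0)** $\ell(x,y)=0$ if and only if $x=y$.
* **(L1)** $\ell(y,z)+\ell(x,y)\le\ell(x,z)\le\ell(y,z)\oplus\ell(x,y)$ for $x\le y\le z$.
* **(L2)** $\ell(x\vee u,y\vee u)\le\ell(x,y)$.
* **(L3)** For $x\le z$ and any $\gamma$, some $t\in[x,z]$ has $\ell(t,z)=\ell(x,z)^{>\gamma}$.

By (1) and (F1), these hold for the submodules of a Noetherian module, with $\ell(X,Y)=\operatorname{len}(Y/X)$.

**Proposition 1.** Fix $\gamma$ and put $f(x,y)=c_\gamma(\ell(x,y))$.

(a) If $x\le y\le z$ and $\ell(x,y)<\omega^{\gamma+1}$, then $f(x,z)=f(x,y)+f(y,z)$.

(b) If $w\le x\le y\le z$, then $0\le f(w,z)-f(w,y)\le f(x,z)-f(x,y)$.

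*Proof.* Part (a) follows from (L1), as in (F2).

Call an ordinal *small* if it is less than $\omega^{\gamma+1}$, and *large* if all its terms have degree $>\gamma$. Zero is both. Choose $t(x,z)$ as in (L3). By (L1) and cancellation,
$$\ell(x,t(x,z))=\ell(x,z)^{\le\gamma}.$$

The following claim is modelled on Lascar's symmetry lemma.

*Claim.* If $\rho=\ell(e,y)$ is large and $\sigma=\ell(e,u)$ is small, then $\ell(y,y\vee u)=\sigma$.

Put $v=y\vee u$. By (L1), $\rho\le\ell(e,v)\le\ell(u,v)\oplus\sigma$. Since $\rho$ is large and $\sigma$ is small, this forces $\ell(u,v)\ge\rho$. Therefore
$$\rho\oplus\sigma=\rho+\sigma\le\ell(u,v)+\sigma\le\ell(e,v)\le\ell(y,v)\oplus\rho .$$
Thus $\sigma\le\ell(y,v)$. The reverse inequality is (L2), and the claim follows.

Next, $t=t(x,z)$ is the greatest $u\in[x,z]$ for which $\ell(x,u)$ is small. Indeed, for such a $u$, the ordinal $\ell(t,t\vee u)$ is small by (L2), while $\ell(t,z)$ is large. The claim gives $\ell(t,t\vee u)=\ell(z,z)=0$, so $u\le t$.

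Now let $w\le x\le y\le z$. This maximality gives
$$t(w,y)\le t(w,z)\le t(x,z),$$
where the second inequality holds because $\ell(x,x\vee t(w,z))$ is small by (L2). By (a) and the claim,
$$f(w,z)-f(w,y)=f\bigl(t(w,y),t(w,z)\bigr)=f\bigl(y,y\vee t(w,z)\bigr)\ge0 .$$
Likewise $f(x,z)-f(x,y)=f(y,y\vee t(x,z))$. Applying (a) to $y\le y\vee t(w,z)\le y\vee t(x,z)$ proves (b). ∎

The passage to barcodes is the inversion formula familiar from persistent homology [ELZ]. For a formal sum $D$ of labels, $D_p$ denotes the coefficient of $[p]$. The *labels of $D$* are those $p$ with $D_p\neq0$, and $\preceq$ again means coefficientwise comparison.

**Lemma 2.** Let $z(i,j)$, for $0\le i\le j\le k$, be finite nonnegative formal sums of labels, with $z(i,i)=0$. Assume:

(i) $0\preceq z(h,l)-z(h,j)\preceq z(i,l)-z(i,j)$ whenever $h\le i\le j\le l$;

(ii) if no label of $z(s-1,s)$ is greater than $p$, then $z_p(s-1,j)=z_p(s-1,s)+z_p(s,j)$ for all $j\ge s$.

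Then there is a unique barcode with $\mathcal B(i,j)=z(i,j)$ for all $i\le j$, and it is admissible.

*Proof.* For $0\le i<t$ put $g(i,t)=z(i,t)-z(i,t-1)$, and put $g(-1,t)=0$. Let $b(s,t)$ denote the sum of the labels of the bars with indices $s,t$. The required identities are equivalent to $g(i,t)=\sum_{s\le i}b(s,t)$, that is, to
$$b(s,t)=g(s,t)-g(s-1,t).$$
The right side is nonnegative by (i). This proves existence and uniqueness.

The labels of $z(s-1,s)$ are those of the bars lying in layer $s$. If none is greater than $p$, then (ii) gives $g_p(s-1,t)=g_p(s,t)$ for $t>s$. Hence $b_p(s,t)=0$, which is admissibility. ∎

**Theorem A** follows from Proposition 1 and Lemma 2.

**Proof of Corollary F.** The case $\nu=0$ is trivial, so let $d=\deg\nu\geq0$. Since $\theta+\nu=\theta^{\ge d}\oplus\nu$, the stated inequalities are equivalent to the existence of ordinals $\alpha,\delta$ with
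$$\mu=\nu\oplus\alpha,\qquad\theta=\alpha\oplus\delta,\qquad\delta<\omega^d .$$
Necessity is therefore Theorem A for $k=2$.

Conversely, write $\nu=\omega^d\oplus\nu'$. By (F1) there are modules $C,N',A$ of lengths $\omega^d,\nu',\alpha$, and a submodule $C'\subseteq C$ with $\operatorname{len}(C/C')=\delta$. By (F3), $\operatorname{len}C'=\omega^d$. Take $N=C'\oplus N'$ inside $M=C\oplus N'\oplus A$. ∎

## 4. Realization

Let $z$ assign a finite nonnegative formal sum of labels to each subquotient of a Noetherian module $M$, depending only on its isomorphism class. Consider the following conditions.

* **(Z0)** $z$ is additive on direct sums, and $z(X)=0$ only if $X=0$.
* **(Z1)** For $W\subseteq X\subseteq Y\subseteq Z$, we have $0\preceq z(Z/W)-z(Y/W)\preceq z(Z/X)-z(Y/X)$.
* **(Z2)** If $N\subseteq X$ and no label of $z(N)$ is greater than $p$, then $z_p(X)=z_p(N)+z_p(X/N)$.
* **(Z3)** If $0\le n\le z_p(X)$, then $X$ has a submodule $A$ with $z(A)=n[p]$.
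* **(Z4)** Suppose $z(B)=m[p]$ with $m\ge1$, and $\Delta$ is a finite nonnegative sum of labels less than $p$. Then $z(B/C)=\Delta$ for some $C\subseteq B$.

Condition (Z1) includes *monotonicity* and *subadditivity*:
$$z(N)\preceq z(X)\preceq z(N)+z(X/N)\qquad(N\subseteq X).$$
In particular, two submodules whose values have no common label intersect in zero.

**Proposition 3.** Assume (Z0)–(Z4). Let $X$ be a subquotient of $M$, and let $\mathcal B$ be an admissible barcode on $k$ layers with $\mathcal B(0,k)\preceq z(X)$. Then there is a chain $0=X_0\subseteq\dots\subseteq X_k\subseteq X$ with $z(X_j/X_i)=\mathcal B(i,j)$ for all $i\le j$.

*Proof.* We induct on $k$, for all $X$ simultaneously. The case $k=0$ is trivial.

*Step 1: splitting the barcode.* For each bar $(p;s,t)$ with $s\ge1$, choose a *parent*: a bar lying in layer $s$ with label greater than $p$. A parent lies in a lower layer than its child. Thus the bars form a forest whose roots are the free bars.

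Divide the bars lying in layers $2,\dots,k$ into two families. The family $\mathcal B'$ consists of those whose root lies in a layer $\geq2$, and $\mathcal B''$ consists of those whose root lies in layer $1$. Reindex both by
$$(p;s,t)\mapsto(p;\max(s-1,0),t-1).$$
They become admissible barcodes on $k-1$ layers, because a bar with $s\ge2$ belongs to the same family as its parent. The free bars of $\mathcal B'$ come from the bars with $s=0$ and $t\ge2$. Those of $\mathcal B''$ come from the bars with $s=1$.

Put $D=\mathcal B(0,1)$ and $F=\mathcal B'(0,k-1)$. For $1\le i\le j\le k$ we have
$$\mathcal B(i,j)=\mathcal B'(i-1,j-1)+\mathcal B''(i-1,j-1), \tag{3}$$
$$\mathcal B(0,j)=D+\mathcal B'(0,j-1). \tag{4}$$
Let $\Delta^p$ be the sum of the labels of all bars whose parent lies in layer $1$ and has label $p$. All labels of $\Delta^p$ are less than $p$, and $\Delta^p=0$ if $D_p=0$. Moreover, $\sum_p\Delta^p=\mathcal B''(0,k-1)$.

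*Step 2: constructing the first layer.* Since $D+F\preceq z(X)$, conditions (Z3) and (Z4) give submodules $C^p\subseteq B^p\subseteq A^p\subseteq X$ with
$$z(A^p)=(D_p+F_p)[p],\qquad z(B^p)=D_p[p],\qquad z(B^p/C^p)=\Delta^p .$$
If $D_p=0$, we take $C^p=B^p=0$.

By monotonicity, the value of $z$ on any submodule of $A^p$ is a multiple of $[p]$. So (Z2) applies at $p$ with $N=C^p$. It gives first $z(C^p)=D_p[p]$, and then $z_p(A^p/C^p)=F_p$.

By (Z3), there is a submodule $U^p$ with $C^p\subseteq U^p\subseteq A^p$ and $z(U^p/C^p)=F_p[p]$. By (Z2) again, $z(U^p)=(D_p+F_p)[p]$. Since $p$ is not a label of $\Delta^p$, we have $U^p\cap B^p=C^p$.

The sum of the $A^p$ is direct, by (Z0), monotonicity, and induction on the number of summands. Let $B,C,U$ be the sums of the $B^p,C^p,U^p$ respectively. Then $U\cap B=C$, and
$$z(B)=z(C)=D,\quad z(U)=D+F,\quad z(U/C)=F,\quad z(B/C)=\mathcal B''(0,k-1).$$

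*Step 3: constructing the remaining layers.* Apply the induction hypothesis to $(U/C,\mathcal B')$ and to $(B/C,\mathcal B'')$. We obtain chains
$$C=Y_1\subseteq\dots\subseteq Y_k\subseteq U,\qquad C=Z_1\subseteq\dots\subseteq Z_k\subseteq B$$
with $z(Y_j/Y_i)=\mathcal B'(i-1,j-1)$ and $z(Z_j/Z_i)=\mathcal B''(i-1,j-1)$.

Put $X_j=Y_j+Z_j$ for $j\ge1$. Since $U\cap B=C$, for $i\ge1$ we have
$$X_j/X_i\cong Y_j/Y_i\oplus Z_j/Z_i .$$
Thus $z(X_j/X_i)=\mathcal B(i,j)$ by (3).

It remains to compute $z(X_j)$. Condition (Z1) for $0\subseteq C\subseteq Y_j\subseteq U$ reads
$$D+F-z(Y_j)\preceq F-z(Y_j/C).$$
Also $(B+Y_j)/B\cong Y_j/C$. Monotonicity and subadditivity now give
$$D+z(Y_j/C)\preceq z(Y_j)\preceq z(X_j)\preceq z(B+Y_j)\preceq D+z(Y_j/C).$$
Hence $z(X_j)=\mathcal B(0,j)$ by (4). ∎

### Proof of Theorem B

By Lemma 2 and Proposition 3, it suffices to verify (Z0)–(Z4) for $z=\operatorname{cyc}$. Write $H_{\mathfrak p}(X)=H^0_{\mathfrak pR_{\mathfrak p}}(X_{\mathfrak p})$. This functor is additive and left exact. It is nonzero on $X$ exactly when $\mathfrak p\in\operatorname{Ass}X$. This gives (Z0).

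*(Z1).* The difference $o_{\mathfrak p}(Z/W)-o_{\mathfrak p}(Y/W)$ is the length of the image of $H_{\mathfrak p}(Z/W)\to H_{\mathfrak p}(Z/Y)$. The same holds with $X$ in place of $W$, and the first map factors through the second.

*(Z2).* If no associated prime of $N$ is strictly contained in $\mathfrak p$, then a power of $\mathfrak p$ kills $N_{\mathfrak p}$. Hence $H_{\mathfrak p}(X)\to H_{\mathfrak p}(X/N)$ is surjective.

*(Z3).* Choose a submodule $V\subseteq H_{\mathfrak p}(X)$ of length $n$. Let $A'$ be its preimage in $X$, so that $A'_{\mathfrak p}=V$. The kernel of $A'\to V$ is finitely generated, so it equals $(0:_{A'}a)$ for some $a\notin\mathfrak p$. Then $A=aA'$ embeds in $V$, and $A_{\mathfrak p}=V$. Therefore $\operatorname{cyc}A=n[\mathfrak p]$.

*(Z4).* Induct on the number of labels of $\Delta$, taking $C=B$ when $\Delta=0$. Write $\Delta=\Delta'+n[\mathfrak q]$, where $\mathfrak q$ is maximal under inclusion among the labels and $\Delta'_{\mathfrak q}=0$. Choose $C'\subseteq B$ with $\operatorname{cyc}(B/C')=\Delta'$.

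All associated primes of $B/C'$ strictly contain $\mathfrak p$, so $C'_{\mathfrak p}=B_{\mathfrak p}\ne0$. Since $\mathfrak p\subsetneq\mathfrak q$, the $R_{\mathfrak q}$-module $C'_{\mathfrak q}$ has infinite length. It therefore has a quotient $V$ of length $n$. Put $C=\ker(C'\to V)$, so that $\operatorname{cyc}(C'/C)=n[\mathfrak q]$.

At a prime not strictly containing $\mathfrak q$, condition (Z2) shows that $\operatorname{cyc}(B/C)$ and $\Delta$ have the same coefficient. At a prime strictly containing $\mathfrak q$, both coefficients vanish, by subadditivity and the choice of $\mathfrak q$. ∎

### Proof of Theorem C

*(1)⇒(3).* For $z=\operatorname{len}$, conditions (Z0)–(Z2) always hold, by (1) and Proposition 1. Condition (Z4) follows from (F1). By Theorem A and Proposition 3, it remains to verify (Z3).

Let $c=c_\gamma(X)$. A critical series supplies $T'\subseteq T\subseteq X$ with $\dim T'<\gamma$ and $\operatorname{len}(T/T')=\omega^\gamma c$. Choose $A\subseteq T$ maximal with $A\cap T'=0$. Then $T'$ embeds as an essential submodule of $T/A$, so $\dim(T/A)<\gamma$. By (F2), $c_\gamma(A)=c$. Since $A$ embeds in $T/T'$, its length is $\omega^\gamma c$.

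Given $n\le c$, choose $A'\subseteq A$ with $\operatorname{len}(A/A')=\omega^\gamma(c-n)$. Monotonicity and (F2) give $\operatorname{len}A'=\omega^\gamma n$.

*(3)⇒(2).* Use the barcode with the single bar $(\gamma;0,1)$.

*(2)⇒(1).* A nonzero subquotient $X$ has a critical submodule of dimension $\dim X$. Every essential submodule of $X$ meets it, and so has dimension $\dim X$ by (F3). ∎

## 5. The local formula

Since $E$ is injective, $\rho_E$ is additive on short exact sequences. A Noetherian module therefore has a largest submodule with finite $\rho_E$, and $o_E$ is well defined.

### Proof of Theorem D

Let $\dim E=\gamma$. By (F3), every nonzero Noetherian submodule of $E$ has dimension at least $\gamma$. Hence $\rho_E$ vanishes on modules of dimension less than $\gamma$.

It follows that if $C$ is critical of dimension $\gamma$, every nonzero map $C\to E$ is injective. Such a map exists exactly when $E\cong E(C)$. In that case, by injectivity of $E$, every nonzero map generates $\operatorname{Hom}(C,E)$ over $\operatorname{End}E$. Thus $\rho_E(C)=1$ if $E\cong E(C)$, and $\rho_E(C)=0$ otherwise.

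Take a critical series of $X$, and let $T$ be the term comprising the factors of dimension $\le\gamma$. Then
$$\sum_{\dim E=\gamma}\rho_E(T)=c_\gamma(X). \tag{5}$$
Since $\rho_E(T)\le o_E(X)$, this proves the general inequality.

*(2)⇒(1).* Let $\dim E=\gamma$, and let $C$ be a critical subquotient of $M$ of dimension greater than $\gamma$. We claim that $\rho_E(C)\in\{0,\infty\}$.

A nonzero map $C\to E$ has a nonzero kernel $C'$, because critical submodules of $E$ have dimension $\gamma$. We have $\rho_E(C)\ge\rho_E(C')+1$. The module $C'$ is again critical of dimension greater than $\gamma$, and $\rho_E(C')\neq0$ by (2). Iteration proves the claim.

Now suppose $N\subseteq X$ has $\rho_E(N)<\infty$. Intersecting $N$ with the critical series filters $N/(N\cap T)$ by factors that are zero or critical of dimension greater than $\gamma$. By the claim, $\rho_E(N/(N\cap T))=0$. Hence $\rho_E(N)\le\rho_E(T)$, so $o_E(X)=\rho_E(T)$. Now apply (5).

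*(1)⇒(2).* Suppose $C$ is a critical subquotient, $0\ne C'\subseteq C$, and $\rho_E(C')=0\ne\rho_E(C)$. Enlarge $C'$ to be maximal with $\rho_E(C')=0$. Choose $C''\subseteq C$ containing $C'$ such that $C''/C'$ is critical, and put $E'=E(C''/C')$. Then $\dim E'<\dim C$.

If there were a nonzero map $C'\to E'$, its image would meet $C''/C'$ in a nonzero submodule $D/C'$. This is isomorphic to a subquotient of $C'$, so $\rho_E(D/C')=0$. Then $\rho_E(D)=0$, contrary to maximality.

Thus $\rho_{E'}(C')=0$ and $\rho_{E'}(C'')=1$. Consequently $o_{E'}(C)\ge1$, and the formula in (1) fails for $C$, whose length is $\omega^{\dim C}$. ∎

### Proof of Corollary E

We use two theorems of Jategaonkar [J] on finitely generated modules over a two-sided FBN ring:

* a critical module embeds in each of its nonzero submodules;
* a finitely generated essential extension of a critical module has the same dimension as that module.

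The first gives condition (2) of Theorem D.

For dimension-stability, let $N$ be essential in $X$. Then $N$ contains an essential finite direct sum of critical modules $C_i$, and $X$ embeds in $\bigoplus E(C_i)$. By the second theorem, the projection of $X$ to $E(C_i)$ has dimension $\dim C_i\le\dim N$. Hence $\dim X=\dim N$. ∎

## 6. Two applications

### The canonical topology

A submodule $U\subseteq M$ is *open* if $\operatorname{len}U=\operatorname{len}M$. The open submodules define the *canonical topology* of [S1]. Schoutens proves that it restricts to the canonical topology on each submodule when $M$ has no embedded primes, and asks whether this holds in general. It does, and commutativity can be relaxed.

**Proposition 4.** Let $M$ be dimension-stable and $N\subseteq M$. The open submodules of $N$ are exactly the modules $U\cap N$ with $U$ open in $M$.

*Proof.* As in [S1], applying (1) to
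$$0\to U\cap N\to U\oplus N\to U+N\to0$$
shows that $U\cap N$ is open in $N$ whenever $U$ is open in $M$.

Conversely, let $W$ be open in $N$. We induct on $\gamma=\dim M$, the case $M=0$ being trivial. By (F4), choose $T\subseteq M$ of length $(\operatorname{len}M)^{<\gamma}$. By the first paragraph, $W\cap T$ is open in $N\cap T$. Induction gives an open submodule $U'$ of $T$ with $U'\cap N=W\cap T$.

Then $(U'+W)\cap N=W$. Choose $U\supseteq U'+W$ maximal with $U\cap N=W$, so that $N/W$ embeds essentially in $M/U$. By (F2), $\dim(N/W)<\gamma$. Hence $\dim(M/U)<\gamma$, and $c_\gamma(U)=c_\gamma(M)$. The lower coefficients also agree, because $\operatorname{len}U'\preceq\operatorname{len}U\preceq\operatorname{len}M$. ∎

### Sharp Lascar inequalities

The Lascar inequalities for SU-rank have the same form as (1). Our results give their optimal version.

**Theorem G.** In a supersimple theory, let $A$ be a set and $a_1,\dots,a_k$ finite tuples. There is a unique barcode with ordinal labels such that
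$$\operatorname{SU}(a_{i+1}\dots a_j/Aa_1\dots a_i)=\mathcal B(i,j)\qquad(0\le i\le j\le k),$$
and it is admissible. In particular,
$$\operatorname{SU}(a/Ab)+\operatorname{SU}(b/A)\preceq\operatorname{SU}(ab/A)\preceq\operatorname{SU}(a/Ab)\oplus\operatorname{SU}(b/A).$$
Conversely, every admissible barcode occurs in a superstable theory.

*Proof.* Work with imaginaries. Consider the semilattice of sets $\operatorname{acl}(Aa)$ with $a$ finite. For $X\subseteq Y=\operatorname{acl}(Aa)$, put $\ell(X,Y)=\operatorname{SU}(a/X)$. Conditions (L0) and (L2) are clear, and (L1) is the pair of Lascar inequalities.

We verify (L3) by a standard canonical base argument; compare [BL]. We use two facts about supersimple theories [W, BPW].

* The upper Lascar inequality is an equality for independent tuples.
* If $a$ is finite and $B$ is algebraically closed, there is a finite $b\in B$ such that $a$ is independent from $B$ over $b$, and $b$ is algebraic over finitely many $B$-independent realizations of $\operatorname{tp}(a/B)$.

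Let $Z=\operatorname{acl}(Xa)$. Write $\operatorname{SU}(a/X)=\rho+\sigma$, with $\rho$ large and $\sigma$ small as in Section 3. Since SU is a foundation rank, there is an algebraically closed $B\supseteq X$ with $\operatorname{SU}(a/B)=\rho$.

Choose $b$ and a tuple $\bar a$ of $n$ realizations as in the second fact. Let $\rho_n$ and $\sigma_n$ be the $n$-fold natural sums of $\rho$ and $\sigma$. Since $\operatorname{SU}(\bar a/Xb)\geq\operatorname{SU}(\bar a/B)=\rho_n$, we get
$$\rho_n+\operatorname{SU}(b/X)\le\operatorname{SU}(\bar ab/X)=\operatorname{SU}(\bar a/X)\le\rho_n+\sigma_n .$$
Thus $\operatorname{SU}(b/X)$ is small.

Apply the second fact to $b$ over $Z$, obtaining $c\in Z$. It is algebraic over finitely many $X$-conjugates of $b$, so $\operatorname{SU}(c/X)$ is small. Put $Y=\operatorname{acl}(Xc)$. Since $a$ and $b$ are independent over $Y$,
$$\operatorname{SU}(a/Y)=\operatorname{SU}(a/Yb)\le\operatorname{SU}(a/Xb)=\rho .$$
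On the other hand, $\rho\le\operatorname{SU}(a/Y)\oplus\operatorname{SU}(c/X)$ forces $\operatorname{SU}(a/Y)\ge\rho$. This proves (L3), so Proposition 1 and Lemma 2 apply.

For the converse, commutative Noetherian rings of every ordinal Krull dimension exist [GR]. By (F1), there is one, say $R$, of length $\mathcal B(0,k)$. By Theorem C, the barcode $\mathcal B$ comes from a chain of ideals of $R$.

The model completion of the theory of $R$-modules [ES] has quantifier elimination and is superstable. For submodules $B\subseteq C$ of its monster model, $\operatorname{tp}(a/C)$ forks over $B$ exactly when the surjection $\langle a,B\rangle/B\to\langle a,C\rangle/C$ is not injective; see [P] for forking in modules. Every proper quotient of $\langle a,B\rangle/B$ arises in this way. By induction,
$$\operatorname{SU}(a/B)=\operatorname{len}(\langle a,B\rangle/B).$$
Embed $R$ in the monster model, and let $a_i$ generate the $i$-th ideal of the chain. ∎

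## 7. Examples

**Theorem A is stronger than its three-term case.** Consider the array
$$(\ell_{01},\ell_{12},\ell_{23},\ell_{02},\ell_{13},\ell_{03})=(\omega,\ \omega+1,\ 1,\ \omega\cdot2,\ \omega+1,\ \omega\cdot2+1).$$
Every triple $(\nu,\mu,\theta)=(\ell_{hi},\ell_{hj},\ell_{ij})$ satisfies the inequalities of Corollary F. However, the constant terms violate Proposition 1(b), so no chain has these lengths.

**The conditions in Theorems C and D can fail.** Let $K$ be a field, and consider the left Noetherian PI rings
$$\begin{pmatrix}\mathbb Z&0\\ \mathbb Q&\mathbb Q\end{pmatrix},\qquad\begin{pmatrix}K&0\\K[x]&K[x]\end{pmatrix}.$$
The first column of the first ring has length $\omega+1$ and a simple essential submodule. It has no submodule of length $\omega$.

The first column of the second ring has length $\omega$. Its simple quotient $S$ is not a subquotient of its unique maximal submodule. Hence $o_{E(S)}=1$ for this column, and the local formula fails. So one-sided hypotheses do not suffice in Corollary E.

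**One cannot require $X_k=X$ in Theorem C.** Let $K$ be infinite. Both $K[x,y]$ and $K[[x,y]]$ have length $\omega^2$.

In $K[x,y]$, take the ideals $\mathfrak l_1,\dots,\mathfrak l_c$ of distinct parallel lines, and maximal ideals $\mathfrak m_i\supset\mathfrak l_i$. Define a descending chain by
$$N^j=\mathfrak m_1\cdots\mathfrak m_j,\qquad N^{2c-j}=\mathfrak m_1\cdots\mathfrak m_j\,\mathfrak l_{j+1}\cdots\mathfrak l_c\qquad(0\le j\le c).$$
By the Chinese remainder theorem, $N^0/N^j$, $N^j/N^{2c-j}$ and $N^0/N^{2c-j}$ have lengths $j$, $\omega(c-j)$ and $\omega(c-j)+j$.

In any chain with these lengths, the largest finite-length submodule of $N^0/N^{2c-j}$ maps isomorphically onto $N^0/N^j$. Hence every surjection $N^0/N^c\to N^0/N^j$ splits, and $N^0/N^c$ is semisimple of length $c$. Over a local ring, $N^0$ therefore needs at least $c$ generators. For $c=2$, such a chain of ideals can have the whole ring as its top term in $K[x,y]$, but not in $K[[x,y]]$.

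**The classification does not extend to infinite chains.** Concatenate the preceding chains for $c=1,2,\dots$, multiplying each by a generator of the principal ideal reached so far. Suppose a chain of ideals of $K[[x,y]]$ had the same lengths of subquotients. Let $I$ be its top term, generated by $r$ elements, and let $I_c$ be the top term of its $c$-th block.

For $c\ge2$, the length of $I/I_c$ is a positive integer multiple of $\omega$. So $I/I_c$ is Cohen–Macaulay of dimension one, and its minimal free resolution consists of two free modules of equal rank, at most $r$. The long exact sequence of Tor shows that $I_c$ needs at most $2r$ generators. But it needs at least $c$, a contradiction for large $c$.

Thus, over commutative rings, $\operatorname{len}M$ determines the possible length arrays of all finite chains in $M$, but not those of infinite chains.
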